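\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the Weed--Bach rates of convergence\\
of empirical measures in Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Weed and Bach bounds the Wasserstein distance between a measure on a compact metric space and its empirical measure, from above and below, in terms of two dimensions of the measure.
We give a short, self-contained proof of the full theorem.
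The empirical measure is averaged successively over the Voronoi cells of smaller and smaller finite sets, and the cost of each step is controlled by one variance bound and H\"older's inequality.
The cells at different steps need not be related in any way.
\end{abstract}

\section{Introduction}

Wasserstein distances compare probability measures through the geometry of the space that carries them.
For $p \in [1,\infty)$ and probability measures $\mu,\nu$ on a metric space $(X,D)$, one sets
\[
W_p(\mu,\nu) := \inf_{\gamma} \left( \int D(x,y)^p \dd\gamma(x,y) \right)^{1/p},
\]
where $\gamma$ ranges over the couplings of $\mu$ and $\nu$.
In statistics, $\nu$ is typically the empirical measure $\hat\mu_n = \frac1n \sum_{i=1}^n \delta_{X_i}$ of independent samples $X_1,\dots,X_n$ from $\mu$, and one wants to know how fast $W_p(\mu,\hat\mu_n)$ tends to zero.

Extending work of Dudley~\cite{Dud69} on the case $p=1$, Weed and Bach~\cite[Theorem~1]{WB19} introduced an upper dimension $d_p^*(\mu)$, paired it with a lower dimension $d_*(\mu)$, and proved that
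\[
n^{-1/t} \lesssim \E[W_p(\mu,\hat\mu_n)] \lesssim n^{-1/s}
\qquad \text{whenever } 0<t<d_*(\mu) \text{ and } s>d_p^*(\mu).
\]
The difficulty lies in the upper bound, whose original proof has three parts:
\begin{itemize}
\item a construction of nested partitions that is efficient, at each scale, on a set of large mass depending on that scale;
\item a recursive coupling along these partitions, with an estimate of the mass left over at each level;
\item a summation over scales, split into two regimes to handle the mass outside the chosen sets.
\end{itemize}

Our goal is to prove the same theorem without these three constructions.
We pass from $\hat\mu_n$ to $\mu$ by averaging over one partition after another.
Since averaging is linear and fixes $\mu$, each intermediate measure is still a mean of $n$ independent random probability measures with expectation $\mu$.
It therefore obeys the usual variance bound, whether or not the partitions are nested.
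We measure the size of the cells in $L^q(\mu)$ instead of uniformly, so that exceptional sets play no role in the transport.
What remains at the end is a single geometric series.

Section~\ref{sec:averaging} carries out this argument, and Section~\ref{sec:asymptotic} deduces the theorem.

\section{Preliminaries}

\subsection{Assumptions}
We work in the setting of~\cite{WB19}.

\begin{assumption}
The metric space $(X,D)$ is compact, $\diam(X)\le 1$, and all measures are Borel.
\end{assumption}

\subsection{Background on Wasserstein distances}
The only result on optimal transport that we use without proof is the triangle inequality for $W_p$~\cite[Chapter~6]{Vil09}.
We will compare $W_p(\mu,\hat\mu_n)$ with the \emph{quantization errors}~\cite{GL00}
\[
e_{N,q}(\mu) := \inf_{Z\subseteq X,\ 1\le |Z|\le N} \left( \int D(x,Z)^q \dd\mu(x) \right)^{1/q},
\]
where $D(x,Z)$ is the distance from $x$ to the set $Z$.

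\subsection{Related work}
Nested partitions are the standard tool for this problem, both in $\mathbb{R}^d$~\cite{DSS13,FG15} and in more general spaces~\cite{BLG14,WB19,SP18,Lei20,DFM26}.
We borrow several ideas from this literature.
Boissard and Le Gouic~\cite{BLG14} connect $\hat\mu_n$ to $\mu$ through intermediate measures, one for each scale.
When the partitions are nested, our intermediate measures reduce to those of Dereich, Scheutzow and Schottstedt~\cite{DSS13}, which Lei~\cite{Lei20} used to give another proof of the transport bound of~\cite{WB19}.
Our estimate for the mass of a cell is the one applied to binomial variables in~\cite{FG15,WB19}.
The lower bound is proved by Dudley's argument, as it is in~\cite{WB19}.

The closest work is that of Boedihardjo~\cite{Boe25}.
His Corollary~1.14 is the inequality of Proposition~\ref{prop:quantization} below, with our constant $5$ replaced by $20/|\frac1{2p}-\frac1q|$ when $q<2p$ and by a factor of order $\log n$ when $q=2p$.
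The form of that inequality is thus due to him, and his bounds also require no compatibility between different scales.
He reaches it in three stages.
He bounds $W_p(\mu,\hat\mu_n)$ by the errors of quantizers with \emph{equal weights} (his Theorem~1.6), bounds each of those by a sum of ordinary quantization errors (Theorem~1.13), and combines the two sums.
He also remarks that it is not obvious how his asymptotic bounds compare with those of~\cite{WB19}.

Our contribution is a direct proof of the inequality, in which equal-weight quantizers never appear, and the observation that it implies the upper bound of Weed and Bach in a few lines.
No result of~\cite{Boe25} or~\cite{WB19} is used.

\subsection{Notation}
We write $\|f\|_q$ for the norm of $f$ in $L^q(\mu)$ and $\mu|_Q$ for the restriction of $\mu$ to $Q$.
A signed measure $\sigma$ has positive and negative parts $\sigma_+$ and $\sigma_-$, and $|\sigma| = \sigma_+ + \sigma_-$.
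A ball of diameter $\ep$ is a closed ball of radius $\ep/2$.
Constants hidden by $\lesssim$ and $\gtrsim$ are positive and do not depend on $n$.

\section{Transport by averaging}\label{sec:averaging}

The \emph{Voronoi partition} of a finite nonempty set $Z\subseteq X$ groups the points of $X$ according to their nearest point in $Z$, with ties broken by a fixed ordering of $Z$.
It consists of at most $|Z|$ Borel cells.
Our first Proposition is the weighted total variation bound of~\cite[Theorem~6.15]{Vil09}, applied cell by cell.

\begin{proposition}\label{prop:coupling}
If the probability measures $\alpha$ and $\beta$ give the same mass to each Voronoi cell of $Z$, then
\[
W_p^p(\alpha,\beta) \le 2^{p-1} \int D(x,Z)^p \dd|\alpha-\beta|(x).
\]
\end{proposition}

\begin{proof}
Leave the common mass $\alpha\wedge\beta$ in place.
The remainders $(\alpha-\beta)_+$ and $(\alpha-\beta)_-$ have equal mass in each cell, so they can be coupled within cells, for instance by a normalized product measure on each.
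Two points $x,y$ of one cell share a nearest point of $Z$, so
$D(x,y)^p \le 2^{p-1}\big(D(x,Z)^p + D(y,Z)^p\big)$.
Integrating against the coupling gives the claim.
\end{proof}

We now define the path from $\hat\mu_n$ to $\mu$.
Let $m=\lfloor \log_2 n\rfloor$.
For $0\le k\le m$, let $Z_k\subseteq X$ be any deterministic set with $1\le |Z_k|\le 2^k$, and let $\cQ^k$ be its Voronoi partition.
Starting from $\nu_{m+1} := \hat\mu_n$, define for $k=m,\dots,0$
\begin{equation}\label{eq:average}
\nu_k := A_k \nu_{k+1},
\qquad\text{where}\qquad
A_k\nu := \sum_{Q\in\cQ^k} \frac{\nu(Q)}{\mu(Q)}\, \mu|_Q .
\end{equation}
Cells with $\mu(Q)=0$ are omitted throughout, since almost surely none of these measures charges them.

The map $A_k$ is linear, fixes $\mu$, and preserves the mass of each cell of $\cQ^k$.
In particular, $\nu_k$ and $\nu_{k+1}$ are probability measures that agree on the cells of $\cQ^k$.
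Since $\cQ^0=\{X\}$, the path ends at $\nu_0=\mu$.

For the rest of this Section, fix $s\ge 2p$ and define $q\in(p,2p]$ by
\begin{equation}\label{eq:q}
\frac1q = \frac1p-\frac1s .
\end{equation}

\begin{proposition}\label{prop:fluctuation}
For $0\le k\le m+1$ and any bounded Borel function $f\ge0$,
\[
\E \int f^p \dd|\nu_k-\mu| \le 2 \left(\frac{2^k}{n}\right)^{p/s} \|f\|_q^p .
\]
\end{proposition}

\begin{proof}
For $k=m+1$, the left side is at most $\E\int f^p \dd(\hat\mu_n+\mu) = 2\|f\|_p^p \le 2\|f\|_q^p$, which suffices because $2^{m+1}>n$.

Let $k\le m$ and $Q\in\cQ^k$.
By linearity, $\nu_k(Q)$ is the average of the $n$ independent random variables $(A_k\cdots A_m\delta_{X_i})(Q)$.
Each lies in $[0,1]$ and has mean $(A_k\cdots A_m\mu)(Q)=\mu(Q)$, and hence has variance at most $\mu(Q)$.
Since $p/s\le 1/2$, it follows that
\[
\E\left|\frac{\nu_k(Q)}{\mu(Q)}-1\right|
\le \min\left\{2,\ (n\mu(Q))^{-1/2}\right\}
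\le 2\,(n\mu(Q))^{-p/s}.
\]
Let $w$ be the function equal to $1/\mu(Q)$ on each $Q\in\cQ^k$, so that $\int w\dd\mu\le 2^k$.
By~\eqref{eq:average}, $\nu_k$ has density $\nu_k(Q)/\mu(Q)$ on $Q$ with respect to $\mu$.
H\"older's inequality with $p/q+p/s=1$ therefore gives
\[
\E \int f^p \dd|\nu_k-\mu|
\le 2\int f^p \left(\frac wn\right)^{p/s} \dd\mu
\le 2\,\|f\|_q^p \left(\frac{2^k}{n}\right)^{p/s}. \qedhere
\]
\end{proof}

It remains to add up the steps.

\begin{proposition}\label{prop:quantization}
For all $n\ge1$,
\[
\big(\E[W_p^p(\mu,\hat\mu_n)]\big)^{1/p}
\le 5 \sum_{k=0}^{\lfloor\log_2 n\rfloor} \left(\frac{2^k}{n}\right)^{1/s} e_{2^k,q}(\mu).
\]
\end{proposition}

\begin{proof}
Write $f_k = D(\cdot,Z_k)$.
Apply Proposition~\ref{prop:coupling} to $\nu_{k+1}$ and $\nu_k$, use $|\nu_{k+1}-\nu_k|\le|\nu_{k+1}-\mu|+|\nu_k-\mu|$, and bound both terms by Proposition~\ref{prop:fluctuation}.
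This yields
\[
\E[W_p^p(\nu_{k+1},\nu_k)]
\le 2^p\,(2^{p/s}+1) \left(\frac{2^k}{n}\right)^{p/s} \|f_k\|_q^p
\le 5^p \left(\frac{2^k}{n}\right)^{p/s} \|f_k\|_q^p ,
\]
because $2^{p/s}+1\le\sqrt2+1<5/2$.
Take $p$th roots and sum over $0\le k\le m$, using the triangle inequality for $W_p$ and Minkowski's inequality.
Finally, take the infimum over each $Z_k$ separately.
\end{proof}

\section{Asymptotic upper and lower bounds}\label{sec:asymptotic}

\subsection{Definitions}
We recall the dimensions used in~\cite{WB19}.

\begin{definition}
For $\ep,\tau\in(0,1)$, let $\cN_\ep(\mu,\tau)$ be the least number of balls of diameter $\ep$ whose union has $\mu$-mass at least $1-\tau$, and put
\[
d_\ep(\mu,\tau) := \frac{\log\cN_\ep(\mu,\tau)}{-\log\ep}.
\]
The \emph{upper} and \emph{lower Wasserstein dimensions} of $\mu$ are
\begin{align*}
d_p^*(\mu) &:= \inf\Big\{u>2p : \limsup_{\ep\to0} d_\ep\big(\mu,\ep^{\frac{up}{u-2p}}\big)\le u\Big\},\\
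d_*(\mu) &:= \lim_{\tau\to0}\,\liminf_{\ep\to0} d_\ep(\mu,\tau).
\end{align*}
\end{definition}

\subsection{Main result}

\begin{theorem}[Weed and Bach]\label{thm:main}
Let $p\in[1,\infty)$.
For every $s>d_p^*(\mu)$,
\[
\E[W_p(\mu,\hat\mu_n)] \le \big(\E[W_p^p(\mu,\hat\mu_n)]\big)^{1/p} \lesssim n^{-1/s}.
\]
For every $0<t<d_*(\mu)$,
\[
W_p(\mu,\nu)\gtrsim n^{-1/t}
\]
uniformly over probability measures $\nu$ supported on at most $n$ points, and in particular for every realization of $\hat\mu_n$.
\end{theorem}

\subsection{Proof of upper bound}
Since $s>d_p^*(\mu)$, some $u\in(2p,s)$ belongs to the set defining $d_p^*(\mu)$.
Fix $r\in(u,s)$ and define $q$ by~\eqref{eq:q}.
We have $\frac1q>\frac1p-\frac2u>0$, that is, $q<\frac{up}{u-2p}$.
Hence, for all small $\ep$,
\begin{equation}\label{eq:cover}
\cN_\ep(\mu,\ep^q) \le \cN_\ep\big(\mu,\ep^{\frac{up}{u-2p}}\big) \le \ep^{-r}.
\end{equation}
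For large $N$, take $\ep=N^{-1/r}$ and let $Z$ consist of the centers of the at most $N$ balls provided by~\eqref{eq:cover}.
Then $D(\cdot,Z)\le\ep$ outside a set of mass at most $\ep^q$, and $D(\cdot,Z)\le1$ everywhere, so $e_{N,q}(\mu)^q\le2\ep^q$.
Since also $e_{N,q}(\mu)\le1$, there is a constant $C$ such that $e_{N,q}(\mu)\le CN^{-1/r}$ for all $N\ge1$.
Proposition~\ref{prop:quantization} now gives
\[
\big(\E[W_p^p(\mu,\hat\mu_n)]\big)^{1/p}
\le 5C\,n^{-1/s}\sum_{k=0}^\infty 2^{k(1/s-1/r)},
\]
and the series converges because $r<s$.
The first inequality in the Theorem is Jensen's. \qed

\subsection{Proof of lower bound}
Since $t<d_*(\mu)$, there are $\tau,\ep_0\in(0,1)$ such that $\cN_\ep(\mu,\tau)>\ep^{-t}$ for all $\ep\le\ep_0$.
Take $\ep=\ep_0n^{-1/t}$, so that $\cN_\ep(\mu,\tau)>n$.
If $\nu$ is supported on at most $n$ points, the balls of diameter $\ep$ centered at these points miss a set of $\mu$-mass greater than $\tau$.
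Every coupling of $\mu$ and $\nu$ moves that mass a distance at least $\ep/2$.
Thus $W_p(\mu,\nu)\ge\frac12\tau^{1/p}\ep_0\,n^{-1/t}$ for all $n\ge1$. \qed

\section{Conclusion and Future Work}

The proof gives somewhat more than Theorem~\ref{thm:main}.
The exponent $\frac{up}{u-2p}$ entered only through the fact that it exceeds $q=\frac{sp}{s-p}$ when $2p<u<s$.
The smaller exponent $\frac{up}{u-p}$ has the same property.
The upper bound therefore remains true if $d_p^*(\mu)$ is replaced by
\[
\inf\Big\{u>2p : \limsup_{\ep\to0} d_\ep\big(\mu,\ep^{\frac{up}{u-p}}\big)\le u\Big\},
\]
which is never larger.
Moreover, Section~\ref{sec:averaging} makes no real use of compactness.
With $f\in L^q(\mu)$ in Proposition~\ref{prop:fluctuation}, it applies to any measure with a finite $q$th moment on a Polish space.

Like the dyadic method, our argument adds the costs of the different scales and ignores cancellation between them.
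For $p=1$ and the uniform measure on a square, Proposition~\ref{prop:quantization} gives $n^{-1/2}\log n$, whereas the true order is $n^{-1/2}\sqrt{\log n}$~\cite{AKT84}.
It would be interesting to find a comparably short argument on general metric spaces that captures this cancellation.

\end{document}
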